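# Which spectral triples are limits of matrices?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the closure of the finite-dimensional spectral triples in Latrémolière's spectral propinquity. There are exactly two obstructions: the algebra must be MF, and the odd K-homology class of the Dirac operator must lie in a certain subgroup, which is zero for manifolds and quantum tori. In particular, a closed Riemannian spin manifold is a limit of finite spectral triples if and only if its dimension is even. Allowing linear twists removes the second obstruction. We also answer Latrémolière's question on finite-dimensional Leibniz approximation for all Lipschitz seminorms defined by commutators.

## 1. Introduction

Call a spectral triple *finite* if its Hilbert space is finite-dimensional. The spectral propinquity [2, 3] gives a meaning to the statement that matrix models converge to a geometry. This raises a basic problem: which geometries are limits of finite ones?

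### Previous results

For spectral triples, the known results concern particular families.

- Certain triples on fuzzy tori converge to a nonstandard triple on the quantum torus (Latrémolière [4]).
- *Twisted* triples on fuzzy tori converge to an *amplification* of the flat triple (Latrémolière [1]).
- Rieffel [7] constructed Dirac operators on matrix algebras whose metrics converge to coadjoint orbits. He also found that these triples do not converge to those of the orbits in the spectral propinquity.

To my knowledge, there was no general existence theorem and no obstruction involving the Dirac operator. The problem was open even for the spinor Dirac operators of the circle and the round spheres.

For the underlying quantum metric spaces, Latrémolière [5] proved that nuclear quasidiagonal Leibniz spaces are limits of finite-dimensional spaces satisfying a weakened Leibniz inequality. He left open whether the exact inequality can be kept, and which spaces are limits. Aguilar and Latrémolière [6] approximated compact metric spaces by full matrix algebras, with Leibniz constant 2. Kerr and Li [9] related the MF property to matrix approximation for a distance with no Leibniz requirement.

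### New results

A spectral triple $(A,H,D)$, with any grading forgotten, has a class $[D]\in K^1(A)$ given by the projection $P=1_{[0,\infty)}(D)$. For an MF algebra $A$, Section 3 defines a subgroup $K^1_{\rm mat}(A)\subseteq K^1(A)$ that depends only on the C\*-algebra $A$.

**Theorem A.** *For a metric spectral triple $(A,H,D)$, the following are equivalent.*

1. *It is a limit of finite metric spectral triples in the spectral propinquity.*
2. *It is such a limit with all the approximating algebras full matrix algebras.*
3. *$A$ is MF and $[D]\in K^1_{\rm mat}(A)$.*

*Every class in $K^1_{\rm mat}(A)$ has zero index pairing with $K_1(A)$. If $A$ satisfies the universal coefficient theorem (UCT) and $K_0(A)$ is a direct sum of cyclic groups, then (3) says exactly that $A$ is MF and $[D]=0$.*

**Theorem B.** *For a metric spectral triple $(A,H,D)$ and all sufficiently small $\kappa>0$, the triple is a limit of finite $\kappa$-metric twisted spectral triples if and only if $A$ is MF. The approximating algebras can be taken to be full matrix algebras.*

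Call a seminorm *spatial* if it has the form $L(a)=\sup_i\|[X_i,\pi_i(a)]\|$, with $\pi_i$ unital representations and $X_i$ bounded self-adjoint operators. Examples are Lipschitz seminorms of compact metric spaces, the seminorms $\sup_g\|\alpha_g(a)-a\|/\ell(g)$ of group actions, and the seminorms of spectral triples (Lemma 6).

**Theorem C.** *A quantum compact metric space $(A,L)$ with $L$ spatial is a limit of finite-dimensional Leibniz spaces in the dual propinquity if and only if $A$ is MF. The approximants can be taken to be full matrix algebras with the seminorms of finite spectral triples.*

**Corollary D.**

1. *The Dirac triple of a closed connected Riemannian spin manifold is a limit of finite spectral triples if and only if the dimension is even. In every dimension it is a limit of finite twisted triples.*
2. *The same holds for the flat triple, with irreducible spinors, of any quantum $d$-torus.*
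3. *A graded metric spectral triple, or one with $D\ge0$, is a limit of finite spectral triples if and only if its algebra is MF. In particular, the word-length triple of $C^*_r(\mathbb F_2)$ is such a limit.*

### Method

We use the main idea of [1]. One chooses a gradient $\nabla$ and a Dirac operator $D'$ separately, and repairs the mismatch with the linear twist
$$\rho(b)=b+\big([D',b]-\nabla b\big)D'^{-1}. \tag{1}$$
Then $D'b-\rho(b)D'=\nabla b$. A large mismatch is harmless if it lives where $|D'|$ is large.

In [1] the gradient comes from a finite group action. Section 4 constructs one without any symmetry. Section 5 applies (1), and shows that the mismatch can be made zero when $[D]\in K^1_{\rm mat}(A)$. Section 6 proves that otherwise no untwisted approximation exists. This is an analogue of the Nielsen–Ninomiya fermion doubling theorem [14], with no lattice and no translation invariance.

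## 2. Definitions

### Quantum metric spaces

A *quantum compact metric space* is a unital C\*-algebra $A$ with a lower semicontinuous seminorm $L:A_{sa}\to[0,\infty]$ such that $L$ is finite on a dense subspace, vanishes exactly on $\mathbb R1$, and has a unit ball that is totally bounded modulo $\mathbb R1$. By Rieffel's criterion (see [5]), the last condition says that
$$\mathrm{mk}_L(\mu,\nu)=\sup_{L(a)\le1}|\mu(a)-\nu(a)|$$
metrizes the weak\* topology on states. The algebra $A$ is then separable. We fix $r>0$ with
$$\operatorname{dist}(a,\mathbb R1)\le rL(a).$$
The set $\{a:L(a)\le1,\ \|a\|\le r\}$ is norm compact.

All seminorms are required to satisfy, for fixed constants,
$$L(\operatorname{Re}ab),\ L(\operatorname{Im}ab)\le c_1\big(L(a)\|b\|+\|a\|L(b)\big)+c_2L(a)L(b). \tag{2}$$
*Leibniz* means $(c_1,c_2)=(1,0)$. Spatial seminorms are Leibniz.

A *tunnel* between $(A_1,L_1)$ and $(A_2,L_2)$ is such a space $(\mathfrak D,T)$ with surjective \*-homomorphisms $\pi_j:\mathfrak D\to A_j$ for which $L_j$ is the quotient of $T$. Its *extent* is the least $\chi$ such that, for $j=1,2$, every state of $\mathfrak D$ is within $\mathrm{mk}_T$-distance $\chi$ of a state factoring through $\pi_j$. The *dual propinquity* is the infimum of the extents.

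### The spectral propinquity

We use the formulation in [1, §4]; see also [2, 3]. A spectral triple is *metric* if $L(a)=\|[D,a]\|$ makes $A$ a quantum compact metric space. Its representation is then faithful.

A tunnel between metric triples $(A_j,H_j,D_j)$, $j=1,2$, consists of the following data.

- A tunnel $(\mathfrak D,T,\pi_1,\pi_2)$ between the $(A_j,L_j)$, and a tunnel $(\mathfrak E,S,\theta_1,\theta_2)$ from $\mathbb C$ to $\mathbb C$.
- A $\mathfrak D$–$\mathfrak E$ C\*-correspondence $\mathcal P$, with linear surjections $\Psi_j:\mathcal P\to H_j$ satisfying $\Psi_j(dxe)=\pi_j(d)\Psi_j(x)\theta_j(e)$ and $\langle\Psi_jx,\Psi_jy\rangle=\theta_j(\langle x,y\rangle)$.
- A densely defined norm $N\ge\|\cdot\|$ on $\mathcal P$ with compact unit ball, whose quotients are the graph norms $N_j(\xi)=\|\xi\|+\|D_j\xi\|$, and which satisfies
$$N(dx)\le c_3(\|d\|+T(d))N(x), \tag{3}$$
$$S(\operatorname{Re}\langle x,y\rangle),\ S(\operatorname{Im}\langle x,y\rangle)\le c_4N(x)N(y). \tag{4}$$

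The *separation* of operator families $(u_i)$ on $H_1$ and $(v_i)$ on $H_2$ is the Hausdorff distance between the unit balls of $N_1$ and $N_2$, where the distance from $\xi_1$ to $\xi_2$ is taken to be
$$\sup_i\ \sup_{N(y)\le1}\big|\langle u_i\xi_1,\Psi_1y\rangle-\langle v_i\xi_2,\Psi_2y\rangle\big|.$$
The *spectral propinquity* is the infimum of those $\varepsilon$ for which there is a tunnel such that both extents, and the separation of the families $(e^{itD_j})_{0\le t\le1/\varepsilon}$, are at most $\varepsilon$.

Our untwisted constructions use the strictest constants, $(c_1,c_2,c_3,c_4)=(1,0,1,2)$. Our obstructions hold for any fixed constants.

A finite *$\kappa$-metric twisted triple* [1], with $0<\kappa\le1$, carries in addition a unital linear map $\rho:A\to B(H)$. Its seminorm is
$$L(a)=\max\{\|Da-\rho(a)D\|,\ \kappa\|\rho(a)-a\|\}.$$
Ordinary triples have $\rho=\mathrm{id}$. The distance changes in two ways:

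- The right side of (3) becomes $(\kappa^{-1}+2)\max\{\|d\|,T(d)\}N(x)$.
- The families $(\rho_j(\pi_jd)^*)$, indexed by the $d$ with $\|d\|,T(d)\le1$, must have separation at most $2(\kappa^{-1}+2)\varepsilon$.

As in the convergence theorem of [1], we keep condition (2) on tunnels.

### Ultraproducts

Fix a free ultrafilter $\omega$ on $\mathbb N$. "Almost all $n$" refers to $\omega$, and $[x_n]$ denotes the class of a bounded sequence in an ultraproduct.

For Hilbert spaces $H_n$, the algebra $\mathcal Q=\prod_\omega B(H_n)$ acts faithfully on $H_\omega=\prod_\omega H_n$. It contains every rank-one operator, so **it contains every compact operator on $H_\omega$**. Projections, self-adjoint elements and positive contractions lift to sequences of the same kind. The spectra of self-adjoint lifts converge along $\omega$ to the spectrum of the element.

A separable C\*-algebra is *MF* [10] if it embeds in such a $\mathcal Q$ with all $H_n$ finite-dimensional. From now on $H_n$ always denotes a finite-dimensional space.

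To show that an estimate holds uniformly on a ball for almost all $n$, we will check the corresponding strict estimate in the ultraproduct for every sequence from the balls. A sequence of counterexamples would contradict it.

## 3. Matricial K-homology classes

A *Fredholm module* $(\pi,H,P)$ over a separable unital $A$ is a representation $\pi$, not necessarily unital, on a separable Hilbert space, with a projection $P$ such that every $[P,\pi(a)]$ is compact. It is *degenerate* if these commutators vanish.

We use the standard description of $K^1(A)=\operatorname{Ext}(A)^{-1}$ [11, §§15, 17]. Two modules have the same class if and only if, after adding degenerate modules and applying a unitary equivalence, they have the same $H$ and $P$, and $\pi(a)-\pi'(a)$ is compact for all $a$. Addition is direct sum. Replacing $P$ by $1-P$ gives the negative.

**Definition.** A *matrix model* of $(\pi,H,P)$ consists of an isometric inclusion $H\subseteq H_\omega$, a \*-homomorphism $\phi:A\to\mathcal Q$ and a projection $\hat P\in\mathcal Q$ such that:

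- $H$ reduces $\phi(A)$ and $\hat P$, and the restrictions to $H$ are $\pi$ and $P$;
- $\phi(A)$ commutes with $\hat P$ on $H^\perp$.

Let $K^1_{\rm mat}(A)$ be the set of classes of modules that have a matrix model.

If $\pi$ is unital, we can make $\phi$ unital by cutting down with projections that lift $\phi(1)$. If $\pi$ is faithful, so is $\phi$.

The first lemma is a form of the known lifting characterization of MF algebras; see Shulman [15].

**Lemma 1.** *If $A$ is unital and MF, every separable representation of $A$ is a subrepresentation of some $\phi:A\to\mathcal Q\subseteq B(H_\omega)$.*

*Proof.* Take a unital embedding $a\mapsto[\phi_n(a)]$. Consider the states $a\mapsto\lim_\omega\nu_n(\phi_n(a))$, where $\nu_n$ is a state of $B(H_n)$. They form a convex set, which is weak\* closed by a diagonal argument, since $A$ is separable. Their supremum at a self-adjoint $a$ is $\max\operatorname{Sp}a$. By Hahn–Banach, they are all the states of $A$.

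After replacing $H_n$ by $H_n\otimes H_n$, every state of $A$ is therefore a vector state. So every cyclic representation occurs in $H_\omega$. Tensoring with $\mathbb C^n$ provides infinitely many orthogonal copies of $H_\omega$, so all countable sums of cyclic representations occur. A zero summand is obtained by adding $\mathbb C^n$ with the zero action. ∎

**Proposition 2.** *If $A$ is MF, then $K^1_{\rm mat}(A)$ is a subgroup, and every module whose class lies in it has a matrix model.*

*Proof.* For a degenerate module, apply Lemma 1 to $PH$ and to $(1-P)H$, and take the direct sum with $\hat P=1\oplus0$. This is a model.

Models pass to direct sums and to negatives. A model of the sum of a module and a degenerate module is also a model of the first summand. Finally, if $\pi'(a)-\pi(a)$ is always compact, then
$$\phi'(a)=\phi(a)+\big((\pi'(a)-\pi(a))\oplus0\big)$$
lies in $\mathcal Q$ and equals $\pi'(a)\oplus\phi(a)|_{H^\perp}$. So it gives a model of $(\pi',H,P)$. ∎

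The next argument parallels the K-theoretic obstructions to quasidiagonality [16].

**Proposition 3.** *Classes in $K^1_{\rm mat}(A)$ pair to zero with $K_1(A)$. If $A$ satisfies the UCT and $K_0(A)$ is a direct sum of cyclic groups, every such class is zero.*

*Proof.* Take a module with a model. We may assume $PH$ is infinite-dimensional, since otherwise the class is zero. The class is represented by the extension $0\to\mathbb K(PH)\to\mathcal T\to A\to0$, where
$$\mathcal T=\{(P\pi(a)P+k,\,a):a\in A,\ k\in\mathbb K(PH)\}.$$
The map $(P\pi(a)P+k,a)\mapsto\hat P\phi(a)\hat P+k$ is a \*-homomorphism $\mathcal T\to\mathcal Q$, as one checks separately on $H$ and $H^\perp$.

Taking ranks of lifts gives a homomorphism $K_0(\mathcal Q)\to\mathbb Z^{\mathbb N}/\omega$. The composite sends the class $[e]\in K_0(\mathcal T)$ of a rank-one projection to $1$. Hence, if $p[e]=qx$ with $p,q\in\mathbb Z$ and $x\in K_0(\mathcal T)$, then $q$ divides $p$.

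Thus $\mathbb Z\to K_0(\mathcal T)$ is injective, so the index map $K_1(A)\to\mathbb Z$ vanishes. Moreover, the exact sequence
$$0\to\mathbb Z\to K_0(\mathcal T)\to K_0(A)\to0$$
is pure. It therefore splits if $K_0(A)$ is a direct sum of cyclic groups. The UCT [11, §23] says that a class with zero index map is determined by this element of $\operatorname{Ext}(K_0(A),\mathbb Z)$. ∎

## 4. A gradient on matrices

An embedding $A\to\mathcal Q$ controls only a small part of $B(H_n)$. We need commutators that are small on that part and large away from it. We obtain them from filtrations, as in the Dirac operators of [13].

Let $C_n$ be unital C\*-algebras with ultraproduct $C_\omega$. Let $\Sigma\subset C_\omega$ be a finite set of self-adjoint elements $s=[s_n]$, with chosen self-adjoint lifts of norm at most $r$. Let $V_k(\Sigma)$ be the span of the products of at most $k$ elements of $\Sigma$, so $V_0(\Sigma)=\mathbb C1$.

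For $\delta>0$ and $z\in C_n$, define
$$M_n^\delta(z)=\sup\|[X,\sigma(z)]\|.$$
The supremum is over cyclic representations $\sigma$ of $C_n$ and operators $0\le X\le1$ with $\|[X,\sigma(s_n)]\|\le\delta$ for all $s\in\Sigma$. This seminorm is spatial, and
$$M_n^\delta(z)\le\|z\|,\qquad M_n^\delta(s_n)\le\delta.$$

**Lemma 4.** *If $\delta>2r/(k+1)$ and $z=[z_n]\in C_\omega$, then $\lim_\omega M_n^\delta(z_n)\ge\operatorname{dist}(z,V_k(\Sigma))$.*

*Proof.* Write $V_j=V_j(\Sigma)$. Lift a basis of $V_k$, and let $V^{(n)}\subseteq C_n$ be the span of the $n$th terms. By linear independence, a bounded sequence from the $V^{(n)}$ has bounded coefficients for almost all $n$. Hence
$$\lim_\omega\operatorname{dist}(z_n,V^{(n)})\ge\operatorname{dist}(z,V_k).$$

Choose functionals $f_n$ of norm at most 1 that vanish on $V^{(n)}$ and satisfy $f_n(z_n)=\operatorname{dist}(z_n,V^{(n)})$. Write $f_n=\langle\sigma_n(\cdot)\xi_n,\eta_n\rangle$, with $\sigma_n$ cyclic and $\|\xi_n\|,\|\eta_n\|\le1$. Let $\sigma,\xi,\eta$ be the ultraproducts. Then
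$$\eta\perp\sigma(V_k)\xi,\qquad \langle\sigma(z)\xi,\eta\rangle\ge\operatorname{dist}(z,V_k).$$

Let $p_j$ be the projection onto $\sigma(V_j)\xi$, and put $X=(p_0+\dots+p_k)/(k+1)$. Since $X\xi=\xi$ and $X\eta=0$, we get
$$\|[X,\sigma(z)]\|\ge|\langle\sigma(z)\xi,\eta\rangle|\ge\operatorname{dist}(z,V_k).$$

Put $q_j=p_j-p_{j-1}$, with $p_{-1}=0$. For $s\in\Sigma$, the inclusions $sV_j\subseteq V_{j+1}$ give $(1-p_j)\sigma(s)p_j=q_{j+1}\sigma(s)q_j$. Therefore
$$(k+1)[X,\sigma(s)]=w^*-w,\qquad w=\sum_{j=0}^kq_{j+1}\sigma(s)q_j.$$
The $q_j$ are mutually orthogonal, so $\|w\|\le r$ and $\|[X,\sigma(s)]\|<\delta$.

Finally, $X$ has finite rank, so $X=[X_n]$ with $0\le X_n\le1$. For almost all $n$, the pair $(\sigma_n,X_n)$ is allowed in the supremum defining $M_n^\delta$. ∎

Now fix a Leibniz space $(A,L)$ and $\delta>0$. Choose a finite set $G\subset A_{sa}$, with $L(g)<1$ and $\|g\|\le r$ for $g\in G$, such that the open set
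$$\mathcal U=\{a\in A_{sa}:\|a-g-t1\|<\delta\text{ for some }g\in G,\ t\in\mathbb R\}$$
contains $\{L\le1\}$. The set
$$\Omega=\Big\{a\in A_{sa}:\|a\|\le6r,\ \operatorname{dist}(a,V_k(G))\le\tfrac{6r}{k+1}\text{ for all }k\ge0\Big\}$$
is compact. So $\Omega\setminus\mathcal U$ is a compact set on which $L>1$.

**Proposition 5.** *Let $\phi:A\to\mathcal Q$ be a unital embedding. Let $Y=[Y_n]$, with $Y_n$ self-adjoint, satisfy*
$$\|[Y,\phi(g)]\|<1\quad(g\in G),\qquad\|[Y,\phi(a)]\|>1\quad(a\in\Omega\setminus\mathcal U). \tag{5}$$
*Put $B_n=B(H_n)$. There are finite-dimensional unital representations $\sigma_n:B_n\to B(K_n)$, operators $X_n\ge0$ on $K_n$, and seminorms $T_n$ on $(A\oplus B_n)_{sa}$ with the following properties, where*
$$L_n(b)=\max\{\|[Y_n,b]\|,\ \|[X_n,\sigma_n(b)]\|\}.$$

*(a) $\operatorname{dist}(b,\mathbb R1)\le6rL_n(b)$. If $L_n(b_n)\le1$ and $\|b_n\|\le6r$, then $[b_n]\in\phi(\Omega\cap\mathcal U)$.*

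*(b) If $T_n(a_n,b_n)\le1$ and $\|a_n\|\le r$, then $a=\lim_\omega a_n$ exists in $A$, the $b_n$ are uniformly bounded for almost all $n$, and $\|[b_n]-\phi(a)\|\le4\delta$.*

*(c) For almost all $n$, $(A\oplus B_n,T_n)$ is a Leibniz tunnel from $(A,L)$ to $(B_n,L_n)$ of extent at most $5\delta$.*

*Proof.* Lift each $\phi(g)$ to self-adjoint elements $g_n$ of norm at most $r$.

**(a)** Use Lemma 4 with $C_n=B_n$ and $\Sigma=\phi(G)$. Put
$$\delta_k=\frac{3r}{k+1},\qquad W_n=\max_{0\le k\le n}\delta_k^{-1}M_n^{\delta_k}.$$
Then $W_n(g_n)\le1$.

For $k=0$ the commutator constraint on $X$ is vacuous. Given a nonscalar self-adjoint $b$, take unit eigenvectors for its two extreme eigenvalues, and let $X$ be the projection onto their sum. Then $\|[X,b]\|=\operatorname{dist}(b,\mathbb R1)$. So $3rW_n(b)\ge\operatorname{dist}(b,\mathbb R1)$.

Thus $W_n$ is a norm on the finite-dimensional space $(B_n)_{sa}/\mathbb R1$. It is a supremum of seminorms $\|[X,\sigma(\cdot)]\|$ with $X\ge0$ and $\sigma$ finite-dimensional. By compactness of the unit sphere, a finite direct sum $(\sigma_n,X_n)$ of these satisfies
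$$\tfrac12W_n(b)\le\|[X_n,\sigma_n(b)]\|\le W_n(b)\qquad(b=b^*).$$
This gives the first claim. With (5), it also gives $L_n(g_n)\le1$ for almost all $n$.

Suppose $L_n(b_n)\le1$ and $\|b_n\|\le6r$. Then $M_n^{\delta_k}(b_n)\le6r/(k+1)$ for $n\ge k$. By Lemma 4, $[b_n]$ is within $6r/(k+1)$ of $\phi(V_k(G))$ for every $k$. So $[b_n]=\phi(a)$ with $a\in\Omega$. Since $\|[Y,\phi(a)]\|\le1$, condition (5) gives $a\in\mathcal U$.

**(b)** Now use Lemma 4 with $C_n=A\oplus B_n$ and the lifts $(g,g_n)$. Call the resulting seminorm at level $\delta$ simply $M_n$. Each $V_k(\Sigma)$ lies in the graph of $\phi$. So, for $a_n\to a$ along $\omega$ and bounded $(b_n)$,
$$\lim_\omega M_n(a_n,b_n)\ge\tfrac12\|[b_n]-\phi(a)\|. \tag{6}$$
Define
$$T_n(a,b)=\max\{L(a),\ L_n(b),\ M_n(a,b)/(2\delta)\}.$$

By (6), $M_n(0,1)\ge1/3$ for almost all $n$. For such $n$, suppose $T_n(a,b)\le1$ and $\|a\|\le r$. Write $b=b^0+t1$ with $\|b^0\|\le6r$. Then
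$$|t|/3\le M_n(a,b)+\|(a,b^0)\|\le2\delta+6r.$$
This bounds $b$ uniformly, and $a$ lies in a fixed compact set. Now (6) gives (b).

**(c)** The seminorm $T_n$ is Leibniz, lower semicontinuous and densely defined. By the bound just proved, its unit ball is compact modulo scalars. So it defines a quantum compact metric space.

We check the quotients. If $L(a)\le1$, choose $g,t$ with $\|a-g-t1\|<\delta$. Then $M_n(a,g_n+t1)\le2\delta$, so $T_n(a,g_n+t1)\le1$. Conversely, (a) implies that for almost all $n$, every $b$ with $L_n(b)\le1$ is within $\delta$ of some $g_n+t1$. Then $T_n(g+t1,b)\le1$.

It remains to bound the extent. By (b), for almost all $n$,
$$T_n(a,b)\le1\ \Longrightarrow\ |\max\operatorname{Sp}a-\max\operatorname{Sp}b|\le5\delta.$$
For a state $\mu$ of $A$, the minimax theorem gives, with $\nu$ ranging over the states of $B_n$,
$$\min_\nu\sup_{T_n(a,b)\le1}\big(\mu(a)-\nu(b)\big)=\sup_{T_n(a,b)\le1}\big(\mu(a)-\max\operatorname{Sp}b\big)\le5\delta.$$
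The ball is symmetric, so $\mu$ is within $5\delta$ of a state of $B_n$. The same holds with the two algebras exchanged. Every state of $A\oplus B_n$ is a convex combination of states of the summands, so the extent is at most $5\delta$. ∎

### Proof of Theorem C, sufficiency

Let $A$ be MF and $L$ spatial. By compactness of $\Omega\setminus\mathcal U$, a finite direct sum $(X,\pi)$ of the pairs defining $L$ satisfies the inequalities in (5). Since $C^*(X,\pi(A))$ is separable, we may take the Hilbert space separable. We may also take $\pi$ faithful, by adding a summand on which $X=0$.

Let $(e_j)$ be an approximate unit of the compact operators that is quasicentral for $\pi(A)$ [17]. Then
$$\|[e_jXe_j,\pi(a)]\|\to\|[X,\pi(a)]\|.$$
These seminorms are equicontinuous, so the convergence is uniform on compact sets. We may therefore take $X$ compact.

By Lemma 1, $\pi$ is contained in a unital embedding $\phi:A\to\mathcal Q$. The compact operator $Y=X\oplus0$ belongs to $\mathcal Q$ and satisfies (5). By Proposition 5, $(B_n,L_n)$ is within $5\delta$ of $(A,L)$ for almost all $n$. Here $L_n$ is the seminorm of the finite triple $(B_n,H_n\oplus K_n,Y_n\oplus X_n)$. ∎

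## 5. Constructing the finite spectral triples

Let $(A,H,D)$ be a metric spectral triple, with graph norm $N_1$. For $\Lambda>0$, put
$$D_\Lambda=\Lambda\arctan(D/\Lambda)+\Lambda^{-1}.$$
The scalar term makes $D_\Lambda$ invertible for large $\Lambda$.

**Lemma 6.** *We have $\|[D_\Lambda,a]\|\le L(a)$. If $a_j\to a$ in $A_{sa}$, $\Lambda_j\to\infty$ and $\|[D_{\Lambda_j},a_j]\|\le1$, then $L(a)\le1$.*

*Proof.* The first claim follows from the strongly convergent integral
$$\Lambda\arctan(D/\Lambda)=\frac\Lambda2\int_\Lambda^\infty\big((D+is)^{-1}+(D-is)^{-1}\big)\,ds$$
and the bound $\|[(D\pm is)^{-1},a]\|\le L(a)/s^2$.

For the second, $D_\Lambda\xi\to D\xi$ for $\xi\in\operatorname{dom}D$. So $|\langle a\xi,D\eta\rangle-\langle aD\xi,\eta\rangle|\le\|\xi\|\|\eta\|$ for $\xi,\eta\in\operatorname{dom}D$. Since $D$ is self-adjoint, $a$ preserves its domain and $\|[D,a]\|\le1$. ∎

We now prove (3)⇒(2) in Theorem A and sufficiency in Theorem B together. In both cases $A$ is MF. In the *untwisted case* we also assume $[D]\in K^1_{\rm mat}(A)$. In the *twisted case* we assume $\kappa\le\min\{1,1/(19r)\}$.

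### Step 1. Parameters

Fix $0<\varepsilon<1$, and put
$$\delta=\varepsilon/8,\qquad R=(4r+4)/\varepsilon,\qquad\beta=\varepsilon^2/2,\qquad E=1_{[-R,R]}(D).$$
Choose $G,\mathcal U,\Omega$ as in Section 4. By Lemma 6 and compactness, there is $\Lambda\ge R$ such that $D_\Lambda$ is invertible,
$$\|(D-D_\Lambda)E\|\le\beta,\qquad\text{and}\qquad\|[D_\Lambda,a]\|>1\ \text{ on }\Omega\setminus\mathcal U.$$
Put $m=\pi\Lambda/2$. The operator
$$\Delta=D_\Lambda-m(2P-1)-\Lambda^{-1}$$
is compact, and $\|\Delta\|\le m$.

### Step 2. Two operators in the ultraproduct

The operator $Z$ will give the Dirac operator, and $Y$ will give the gradient. Compact operators on subspaces of $H_\omega$ are extended by zero.

In the untwisted case, Proposition 2 provides a unital matrix model of $(H,P)$. Put
$$Z=m(2\hat P-1)+\Lambda^{-1}+\Delta\in\mathcal Q,\qquad Y=Z.$$

In the twisted case, let $H^\flat$ be a second copy of $H$. The module $(H\oplus H^\flat,P\oplus(1-P))$ has class zero, so it has a unital matrix model. Define $Z$ by the same formula. Put $Y=Z-\Delta^\flat$, where $\Delta^\flat$ is $\Delta$ acting on $H^\flat$. Then $Y=-D_\Lambda+2\Lambda^{-1}$ on $H^\flat$.

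In both cases,
$$Z|_H=D_\Lambda,\qquad|Z|\ge\Lambda\text{ on }H^\perp,\qquad\|[Y,\phi(a)]\|=\|[D_\Lambda,a]\|.$$
The last equality holds because $\hat P$ commutes with $\phi(A)$ on the orthogonal complement of the module. Hence $Y$ satisfies (5). Also, $Z$ is invertible, commutes with $E$, and satisfies
$$|Z|\ge\pi R/4-\Lambda^{-1}>R/2\quad\text{on }(EH)^\perp.$$

### Step 3. The finite triple

Lift an orthonormal basis of the finite-dimensional space $EH$, and apply Gram–Schmidt. For almost all $n$, this gives $J_n:H\to H_n$ with $J_n^*J_n=E$ and $[J_n\xi]=E\xi$.

Let $\tilde Z_n$ be a self-adjoint lift of $Z$, and put
$$Z_n=J_nD_\Lambda J_n^*+(1-J_nJ_n^*)\tilde Z_n(1-J_nJ_n^*).$$
This is again a lift of $Z$. For almost all $n$ it is invertible, and $|Z_n|\ge R/2$ on $(\operatorname{ran}J_n)^\perp$.

Choose a self-adjoint lift $Y_n$ of $Y$, taking $Y_n=Z_n$ in the untwisted case. Apply Proposition 5. Let $B_n$ act on $H'=H_n\oplus K_n$ by $b\oplus\sigma_n(b)$, and set
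$$D'=Z_n\oplus(X_n+R),\qquad\nabla b=[Y_n,b]\oplus[X_n,\sigma_n(b)].$$
Then $\|\nabla b\|=L_n(b)$. Regard $J=J_n$ as a map into $H'$. We have
$$J^*J=E,\qquad D'J=JD_\Lambda,\qquad|D'|\ge R/2\text{ on }(\operatorname{ran}J)^\perp. \tag{7}$$

Define $\rho$ by (1), so that
$$\rho(b)-b=[Z_n-Y_n,b]Z_n^{-1}\oplus0.$$
In the untwisted case, $\rho=\mathrm{id}$.

In the twisted case, $[Z-Y,\phi(a)]Z^{-1}$ is supported on $H^\flat$. It therefore vanishes on $H$ and has norm at most $2m\|a\|/\Lambda=\pi\|a\|$. Since $6\pi<19$, Proposition 5(a) gives, for almost all $n$ and all self-adjoint $b$,
$$\|\rho(b)-b\|\le19rL_n(b)\le\kappa^{-1}L_n(b),\qquad\|(\rho(b)-b)J\|\le\varepsilon L_n(b). \tag{8}$$
In either case, the finite triple has Lipschitz seminorm exactly $L_n$.

We need one more estimate. For almost all $n$,
$$\|(bJ-Ja)\xi\|\le\varepsilon\,T_n(a,b)\,N_1(\xi). \tag{9}$$
To prove it, take sequences with $T_n(a_n,b_n)\le1$ and $N_1(\xi_n)\le1$. After subtracting scalars, $\|a_n\|\le r$. By compactness, $a_n\to a$ and $\xi_n\to\xi$ along $\omega$, with $L(a)\le1$ and $N_1(\xi)\le1$. Then
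$$\|[a,E]\xi\|\le\|(1-E)a\xi\|+\|a(1-E)\xi\|\le\frac{\|Da\xi\|+r\|D\xi\|}{R}\le\frac{2r+1}{R}<\frac\varepsilon2.$$
By Proposition 5(b),
$$\lim_\omega\|(b_nJ_n-J_na_n)\xi_n\|\le4\delta+\|[a,E]\xi\|<\varepsilon.$$
This proves (9).

Fix one $n$ for which all these statements and Proposition 5(c) hold.

### Step 4. The tunnel

Use the algebra tunnel $(A\oplus B_n,T_n)$, and the scalar tunnel $\mathbb C^2$ with $S(z,w)=|z-w|/(2\varepsilon)$. Both have extent at most $2\varepsilon$.

Let $N_2$ be the graph norm of $D'$. On the Hilbert $\mathbb C^2$-module $H\oplus H'$, put
$$N(\xi,\xi')=\max\{N_1(\xi),\ N_2(\xi'),\ \varepsilon^{-1}\|\xi'-J\xi\|\}.$$
This norm dominates the module norm and has compact unit ball.

*Quotients.* If $N_1(\xi)\le1$, then $N_2(J\xi)\le1+\beta$ by (7). So $\xi'=J\xi/(1+\beta)$ satisfies $N(\xi,\xi')\le1$.

If $N_2(\xi')\le1$, then (7) gives $N_1(J^*\xi')\le1+\beta$ and $\|\xi'-JJ^*\xi'\|\le2/R$. Since $2/R+\beta\le\varepsilon$, the vector $\xi=J^*\xi'/(1+\beta)$ satisfies $N(\xi,\xi')\le1$.

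*Inequality (3).* By (9),
$$\varepsilon^{-1}\|b\xi'-Ja\xi\|\le\big(\|b\|+T_n(a,b)\big)N(\xi,\xi').$$
Untwisted graph norms satisfy $N_j(a\xi)\le(\|a\|+L_j(a))N_j(\xi)$. So (3) holds with $c_3=1$. In the twisted case, (8) and the identity $D'b=\nabla b+\rho(b)D'$ give
$$N_2(b\xi')\le(\|b\|+\kappa^{-1}L_n(b))N_2(\xi'),$$
which yields the twisted version of (3).

*Inequality (4).* Suppose $N(\eta,\eta')\le1$, $\zeta\in H$ has norm at most 1, and $\zeta'\in H'$. Then
$$\begin{aligned}|\langle\zeta,\eta\rangle-\langle\zeta',\eta'\rangle|&\le\|(1-E)\eta\|+\|J\eta-\eta'\|+\|J\zeta-\zeta'\|\\&\le2\varepsilon+\|J\zeta-\zeta'\|.\end{aligned}\tag{10}$$
If also $N(\zeta,\zeta')\le1$, this is at most $3\varepsilon$. So (4) holds with $c_4=2$.

*The unitary groups.* If $N(\xi,\xi')\le1$ and $0\le t\le1/\varepsilon$, then (7) gives
$$\|e^{itD'}\xi'-Je^{itD}\xi\|\le\varepsilon+\|(e^{itD_\Lambda}-e^{itD})E\|\le\varepsilon+t\beta\le2\varepsilon.$$
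By (10) and the quotient property, the separation is at most $4\varepsilon$.

*The twists.* Let $\|(a,b)\|\le1$ and $T_n(a,b)\le1$. Let $(\xi,\xi')$ and $(\eta,\eta')$ lie in the unit ball of $N$. By (8), (9) and (10),
$$|\langle a\xi,\eta\rangle-\langle\rho(b)^*\xi',\eta'\rangle|\le4\varepsilon+\|(\rho(b)-b)\eta'\|\le(5+\kappa^{-1})\varepsilon.$$
This is less than $2(\kappa^{-1}+2)\cdot4\varepsilon$.

In both cases, the finite triple over the full matrix algebra $B_n$ is within $4\varepsilon$ of $(A,H,D)$. ∎

## 6. The obstructions

### The algebra is MF

Suppose $(\mathfrak D_n,T_n,\pi_n,\pi_n')$ are tunnels from $(A,L)$ to finite-dimensional spaces $(A_n,L_n)$, with extents at most $\varepsilon_n\to0$. Regard $A_n$ as a unital subalgebra of $B(H_n)$. For self-adjoint $d$, the definition of extent gives
$$\|\pi_n(d)\|\le\|d\|\le\|\pi_n(d)\|+\varepsilon_nT_n(d),$$
and likewise for $\pi_n'$.

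For $a$ with $L(a)<\infty$, choose self-adjoint lifts $d_n$ with $\sup_nT_n(d_n)<\infty$, and put
$$\phi(a)=[\pi_n'(d_n)].$$
The norm inequalities show that $\phi$ is well defined, linear and isometric. By (2), the real and imaginary parts of products of such lifts are again such lifts. So $\phi$ extends to a unital embedding $A\to\mathcal Q$.

This proves that $A$ is MF in all three theorems. It completes the proofs of Theorems B and C.

### The class is matricial

Now suppose finite untwisted triples $(A_n,H_n,D_n)$ converge to $(A,H,D)$. Choose tunnels whose extents, and whose separations on $[0,1/\varepsilon_n]$, are less than $\varepsilon_n\to0$. Write $\mathcal P_n,N^{(n)},\Psi_n,\Psi_n'$ for their module data, and let $\phi$ be as above. We construct a matrix model of $(H,P)$.

**The inclusion of $H$.** Let $x_n\in\mathcal P_n$ have $\sup_nN^{(n)}(x_n)<\infty$. Graph norm balls in $H$ are compact, so $\xi=\lim_\omega\Psi_nx_n$ exists in norm and lies in $\operatorname{dom}D$. Every vector of $\operatorname{dom}D$ arises in this way.

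The two distinguished characters of the scalar tunnel are at distance at most $\varepsilon_n$. So (4) gives
$$\big|\,\|\Psi_nx_n\|^2-\|\Psi_n'x_n\|^2\big|\le c_4\varepsilon_nN^{(n)}(x_n)^2\to0.$$
Hence $\xi\mapsto[\Psi_n'x_n]$ is a well-defined linear isometry. Extend it to $H$, and regard $H\subseteq H_\omega$.

By (3), we may apply this to the sequence $d_nx_n$, which gives $\phi(a)\xi=a\xi$. So $H$ reduces $\phi(A)$, with the correct restriction. The quotient property of $\Psi_n'$ gives a second fact:
$$\xi_n\in H_n,\quad\sup_n\big(\|\xi_n\|+\|D_n\xi_n\|\big)<\infty\quad\Longrightarrow\quad[\xi_n]\in H. \tag{11}$$

**The projection.** Choose $c<0$ such that $[c,0)$ misses the spectrum of $D$. Put
$$\hat P=[1_{(c,\infty)}(D_n)].$$

Let $D\xi=\lambda\xi$, with $\xi$ in the graph norm unit ball. The separation bound provides $\xi_n$ in the graph norm unit balls of $H_n$ such that
$$\langle[e^{itD_n}\xi_n],\eta\rangle=\langle e^{itD}\xi,\eta\rangle\qquad(t\ge0,\ \eta\in\operatorname{dom}D).$$
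By (11), $[e^{itD_n}\xi_n]$ lies in $H$, so it equals $e^{it\lambda}\xi$. In particular, $[\xi_n]=\xi$.

The spectral measures of $D_n$ at $\xi_n$ have mass and second moment at most 1, so they have a weak limit along $\omega$. Its Fourier transform is $e^{it\lambda}\|\xi\|^2$, so it is concentrated at $\lambda$. Since $\lambda\ne c$, we obtain $\hat P\xi=P\xi$. The eigenvectors span a dense subspace, so $H$ reduces $\hat P$ and $\hat P|_H=P$.

**Commutation on $H^\perp$.** Fix $R>|c|$. Let $e_n^-,e_n^0,e_n^+$ be the spectral projections of $D_n$ for $(-\infty,-R)$, $[-R,R]$ and $(R,\infty)$.

Let $\zeta=[\zeta_n]\in H^\perp$. By (11), $[e_n^0\zeta_n]\in H$. Therefore
$$\lim_\omega\|e_n^0\zeta_n\|^2=\langle[e_n^0\zeta_n],\zeta\rangle=0.$$
So $\hat P=[e_n^+]$ and $1-\hat P=[e_n^-]$ on $H^\perp$.

If $L(a)<\infty$, then $\phi(a)=[b_n]$ with $\ell=\sup_n\|[D_n,b_n]\|<\infty$. Differentiating $e^{tD_n}e_n^-b_ne_n^+e^{-tD_n}$, which decays exponentially, gives
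$$e_n^-b_ne_n^+=-\int_0^\infty e^{tD_n}e_n^-[D_n,b_n]e_n^+e^{-tD_n}\,dt.$$
Hence $\|e_n^-b_ne_n^+\|\le\ell/(2R)$.

It follows that $(1-\hat P)\phi(a)\hat P$ has norm at most $\ell/(2R)$ on $H^\perp$. Since $R$ is arbitrary, it vanishes there. Taking adjoints and using density, $\phi(A)$ commutes with $\hat P$ on $H^\perp$.

Thus $[D]\in K^1_{\rm mat}(A)$, which proves (1)⇒(3). The implication (2)⇒(1) is trivial. With Section 5 and Proposition 3, this completes the proof of Theorem A. ∎

## 7. Proof of Corollary D

Suppose $\gamma$ is a grading, and put $F=D(1+D^2)^{-1/2}$. Then $F\cos t+\gamma\sin t$, for $0\le t\le\pi/2$, is an operator homotopy to a degenerate module. So $[D]=0$ in $K^1(A)$. If instead $D\ge0$, then $P=1$, and again $[D]=0$.

This proves the general statement in (3). The word-length triple of $\mathbb F_2$ is metric [13], and $C_r^*(\mathbb F_2)$ is MF [18].

For (1), the Dirac triple is metric [19] and $C(M)$ is MF. In even dimension the triple is graded, so it is a limit. In odd dimension, $[D]$ is the fundamental class. It pairs to $\pm1$ with the Bott element of $K_1(C(M))$ supported in a coordinate ball [12, Ch. 11]. By Theorem A the triple is not a limit. Theorem B applies in every dimension.

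For (2), the flat triple is metric (see [1]). A quantum torus is separable and nuclear, satisfies the UCT, and has a faithful trace. It is therefore quasidiagonal [20], and hence MF. For even $d$ the triple is graded. For odd $d$ its index pairing is the top odd Chern number, which is nonzero on $K_1$ [21, Chs. 5–6]. Apply Theorems A and B. ∎

**Scope.** The amplified torus triple in [1] is graded by Fock parity. So it is also a limit of untwisted finite triples, though our approximants need not be the fuzzy tori of [1]. We do not bound the matrix sizes, and we do not claim that the approximants carry a grading, a real structure or a group action. The spectral propinquity does not record these. For Leibniz seminorms that are not spatial, we have proved only that the MF condition in Theorem C is necessary.
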